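\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\G}{\bar{\mathcal G}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf An elementary proof of noise-driven bifurcation in a Fokker--Planck model of stochastic neural fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A short, self-contained proof is given of the theorem of Carrillo, Roux and Solem on bifurcations from the homogeneous stationary states of a non-local Fokker--Planck equation for noisy neurons. The stationary problem is expressed through one scalar gain function. Transversality, the hard part of the original proof, then holds because the slope of this function at the homogeneous state grows as the noise decreases. This follows from the chain rule and the Cauchy--Schwarz inequality, and the implicit function theorem does the rest. The proof needs less regularity than the original one and gives a remainder which is quadratic and uniform in space.
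\end{abstract}

\section{Introduction}

We give a short proof that spatial patterns branch off from the homogeneous stationary states, as the noise level $\sigma>0$ varies, in the equation
\begin{equation}\label{eq:pde}
\tau\,\partial_t\rho=-\partial_s\Big[\big(\Phi(W\ast\bar\rho+B)-s\big)\rho\Big]+\sigma\,\partial_s^2\rho,
\qquad \bar\rho(x,t)=\int_0^\infty s\rho(x,s,t)\diff s .
\end{equation}
The unknown is a density of neurons with position $x\in\T^d=\R^d/(L\mathbb Z)^d$ and activity $s\ge0$. The data are a connectivity kernel $W$, acting by convolution on $\T^d$, a modulation function $\Phi$, a constant input $B$ and a time scale $\tau$. The flux vanishes at $s=0$, and $\int_0^\infty\rho\diff s=L^{-d}$ at every $x$. We use $\kappa=1/\sigma$ as the parameter.

The model was proposed for noisy grid cells by Carrillo, Holden and Solem \cite{CHS}, who found its homogeneous stationary states and a criterion for their linear stability. Carrillo, Roux and Solem \cite[Main Theorem 2.2]{CRS} then proved that a branch of patterns appears whenever exactly one Fourier mode of $W$ meets an explicit threshold, provided that $\Phi''\ge0$ at the homogeneous state. The theory is surveyed in \cite[Section 2]{survey}, and the bifurcation result serves as a numerical benchmark in \cite{CSV}. We know of no proof of it other than the original one.

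That proof follows the treatment of McKean--Vlasov equations in \cite{CGPS} and applies the Crandall--Rabinowitz theorem \cite{CR} to the equation for the mean $\bar\rho$. Most of the work goes into the transversality condition, because the homogeneous state moves with $\kappa$. The velocity of this state and the first and second Fr\'echet derivatives of the equation are computed explicitly \cite[Lemmas 3.2 and 3.6--3.8]{CRS}. The resulting terms are regrouped \cite[Theorem 3.9]{CRS}, and their sign is settled by a separate study of expressions in the error function \cite[Appendix B]{CRS}.

In this work we keep the equation for the mean, but need none of these computations. We write it as $\bar\rho=F(W\ast\bar\rho+B,\kappa)$, where the scalar function $F$ is, up to scaling, the composition of $\Phi$ with a fixed increasing convex function $M$. The linearisation along the homogeneous branch is then $h\mapsto h-\lambda(\kappa)\,W\ast h$, with
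\begin{equation}\label{eq:introslope}
\lambda(\kappa)=L^{-d}\,\Phi'(a)\,M'\big(\sqrt\kappa\,\Phi(a)\big),
\end{equation}
where $a=a(\kappa)$ is the total input in the homogeneous state. Less noise means less activity and hence less inhibition, so $a$ increases with $\kappa$. Both factors in \eqref{eq:introslope} therefore move in the same direction, and transversality follows from signs alone. Since the linearisation is diagonal, the branch comes directly from the implicit function theorem. No Fredholm theory is used, and no result of \cite{CHS,CRS,CR} is assumed.

Several ingredients have appeared before. The monotonicity of the threshold for convex $\Phi$ is noted in \cite[proof of Theorem 3.19]{CRS}, where it is used to count bifurcation points once the main theorem is available. Our observation is that its infinitesimal form proves the main theorem itself. Reading transversality as the speed of an eigenvalue is classical \cite[Section I.7]{Kielhofer}, and the division by the amplitude in Section \ref{sec:proof} is the device of Crandall and Rabinowitz \cite{CR}. The monotonicity and convexity of $M$ are inequalities for Mills' ratio due to Birnbaum \cite{Birnbaum} and to Sampford and Shenton \cite{Sampford,Shenton}; the short argument we give for them is essentially that of Kouba \cite[Proposition 8 and Corollary 9]{Kouba}. Gain functions depending on the noise also arise in neural fields with Gaussian solutions \cite{Touboul}.

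Section \ref{sec:prelim} contains the setting, the theorem and the properties of $M$. The theorem is proved in Section \ref{sec:bif}. Section \ref{sec:ext} explains how the same proof covers kernels with more symmetries and the four component grid cell model.

\section{Preliminaries and main result}\label{sec:prelim}

\subsection{Stationary states and the gain function}

A stationary state of \eqref{eq:pde} has zero flux for all $s$, that is,
$\partial_s\rho=-\kappa\big(s-\Phi(W\ast\bar\rho+B)\big)\rho$.
So $\rho(x,\cdot)$ is a Gaussian restricted to $s\ge0$ and normalised to have mass $L^{-d}$, and it is determined by $\bar\rho$. Taking the first moment shows that stationary states correspond one-to-one to zeros of the functional
\begin{equation}\label{eq:G}
\G(\bar\rho,\kappa)=\bar\rho-F(W\ast\bar\rho+B,\kappa),
\qquad
F(y,\kappa)=\frac{\int_0^\infty s\,\e^{-\kappa(s-\Phi(y))^2/2}\diff s}{L^d\int_0^\infty \e^{-\kappa(s-\Phi(y))^2/2}\diff s},
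\end{equation}
which is the one studied in \cite{CRS}. Replacing $s$ by $s/\sqrt\kappa$ in both integrals gives
\begin{equation}\label{eq:F}
F(y,\kappa)=\frac{M\big(\sqrt\kappa\,\Phi(y)\big)}{L^d\sqrt\kappa},
\qquad\text{where}\quad M=\frac{Z'}{Z},\quad Z(\xi)=\int_0^\infty\e^{\xi s-s^2/2}\diff s .
\end{equation}
The function $M$ is smooth and positive, and $M(0)=\sqrt{2/\pi}$.

\subsection{Even functions and their Fourier basis}

Let $L^2_S(\T^d)$ be the space of real square integrable functions that are even in each coordinate, and let $\N=\{0,1,\dots\}$. An orthonormal basis of this space is
\[
\omega_k(x)=\frac{\Theta(k)}{L^{d/2}}\prod_{i=1}^d\cos\frac{2\pi k_ix_i}{L},
\qquad \Theta(k)=\prod_{i=1}^d\sqrt{2-\delta_{k_i,0}},\qquad k\in\N^d .
\]
For $W\in L^2_S(\T^d)$, put $\tilde W(k)=\int_{\T^d}W\omega_k$ and $W_0=\int_{\T^d}W$. If $h\in L^2_S(\T^d)$, then $W\ast h$ is continuous and even in each coordinate, and
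\begin{equation}\label{eq:young}
\norm{W\ast h}_\infty\le\norm W_2\norm h_2 .
\end{equation}
When $\omega_k(x-y)$ is expanded by the addition formula, each term containing a sine of some $y_i$ integrates to zero against $W(y)$. Hence
\begin{equation}\label{eq:mu}
W\ast\omega_k=\mu_k\omega_k,\qquad \mu_k=\frac{L^{d/2}\tilde W(k)}{\Theta(k)} .
\end{equation}
Here $\mu_0=W_0$, and $\mu_k\to0$ as $|k|\to\infty$ by Bessel's inequality.

\subsection{Assumptions and statement of the theorem}

\begin{hyp}\label{as}
The kernel $W$ lies in $L^2_S(\T^d)$, and $W_0<0<B$. The function $\Phi$ is continuous and non-decreasing on $\R$, vanishes on $(-\infty,0]$, and is $C^2$ on $(0,\infty)$.
\end{hyp}

This is implied by \cite[Assumption 2.1]{CRS}, which also asks that $W\in H^m(\T^d)$ with $2m>d$ and that $\Phi$ be $C^3$ away from $0$. Set
\[
\kappa_c=\frac{2|W_0|^2}{L^{2d}\pi B^2}.
\]
We shall see in Lemma \ref{lm:hom} that for $\kappa>\kappa_c$ the map $\G(\cdot,\kappa)$ has exactly one constant zero $\bar\rho_\infty^\kappa$. As in \cite{CRS}, the values of $\Phi$, $\Phi'$, $\Phi''$ at $W_0\bar\rho_\infty^\kappa+B$ are written $\Phi_0^\kappa$, $(\Phi_0^\kappa)'$, $(\Phi_0^\kappa)''$.

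\begin{maintheorem}[cf.\ {\cite[Main Theorem 2.2]{CRS}}]\label{thm:main}
Let Assumption \ref{as} hold, and let $\kappa^*>\kappa_c$ be such that $(\Phi_0^{\kappa^*})''\ge0$. Suppose that the equality
\begin{equation}\label{eq:cond}
\frac{\tilde W(k)}{\Theta(k)}
=\frac{1}{L^{d/2}(\Phi_0^{\kappa^*})'\left(\dfrac1{L^d}-L^d\bar\rho_\infty^{\kappa^*}\Big(\bar\rho_\infty^{\kappa^*}-\dfrac{\Phi_0^{\kappa^*}}{L^d}\Big)\kappa^*\right)}
\end{equation}
holds for exactly one index $k=k^*\in\N^d$. Then $(\bar\rho_\infty^{\kappa^*},\kappa^*)$ is a bifurcation point of $\G=0$. More precisely, there is a $C^1$ curve $(\bar\rho_z,\kappa(z))$, $|z|<\delta$, of zeros of $\G$ in $L^2_S(\T^d)\times(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] It passes through $(\bar\rho_\infty^{\kappa^*},\kappa^*)$ at $z=0$, the function $\bar\rho_z$ is non-constant for $z\ne0$, and
\[
\bar\rho_z(x)=\bar\rho_\infty^{\kappa(z)}+z\,\omega_{k^*}(x)+O(z^2)\qquad\text{uniformly in }x\in\T^d .
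\]
\item[(b)] In some neighbourhood of $(\bar\rho_\infty^{\kappa^*},\kappa^*)$ in $L^2_S(\T^d)\times(0,\infty)$, every zero of $\G$ lies on this curve or has the form $(\bar\rho_\infty^\kappa,\kappa)$.
\end{enumerate}
\end{maintheorem}

All that we need to know about the Gaussian is contained in the next lemma.

\begin{lemma}\label{lm:M}
For all $\xi\in\R$,
\[
M=\xi+\frac1Z,\qquad M'=1-M(M-\xi)>0,\qquad M''>0 .
\]
\end{lemma}

\begin{proof}
Since $\int_0^\infty(s-\xi)\e^{\xi s-s^2/2}\diff s=1$, we have $Z'=1+\xi Z$. Thus $M=\xi+1/Z$ and $M'=1-Z'/Z^2=1-M(M-\xi)$. The derivatives $Z^{(n)}=\int_0^\infty s^n\e^{\xi s-s^2/2}\diff s$ are the moments of a positive density on $(0,\infty)$, so the Cauchy--Schwarz inequality gives
\[
(Z')^2<ZZ''\qquad\text{and}\qquad (Z'')^2<Z'Z''' .
\]
The first inequality says that $M'=(Z'/Z)'>0$. The second, together with $Z''=Z+\xi Z'$ and $Z'''=2Z'+\xi Z''$, yields
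\[
Z^3M''=2(Z')^2-ZZ''=Z'Z'''-(Z'')^2>0 .\qedhere
\]
\end{proof}

\section{Bifurcation analysis}\label{sec:bif}

Assumption \ref{as} is in force throughout. We first show that the input and the slope of the gain increase along the homogeneous branch, and then construct the patterns.

\subsection{Monotonicity of the homogeneous stationary state}

\begin{lemma}\label{lm:hom}
For $\kappa>\kappa_c$, the map $\G(\cdot,\kappa)$ has exactly one constant zero $\bar\rho_\infty^\kappa$. The input $a(\kappa)=W_0\bar\rho_\infty^\kappa+B$ is a $C^2$ function of $\kappa$, with $a>0$ and $a'>0$.
\end{lemma}

\begin{proof}
A constant $\bar\rho$ is a zero if and only if $y=W_0\bar\rho+B$ solves
\[
E(y,\kappa):=y+|W_0|\,F(y,\kappa)=B .
\]
As $M$ and $\Phi$ are non-decreasing, $E$ is continuous and strictly increasing in $y\in\R$. Moreover $E(0,\kappa)=B\sqrt{\kappa_c/\kappa}<B<E(B,\kappa)$. So there is exactly one solution $y=a(\kappa)$, and it is positive. For $y>0$, the function $E$ is $C^2$ and $\partial_yE\ge1$. By Lemma \ref{lm:M},
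\[
L^dF(y,\kappa)=\Phi(y)+\frac1{\sqrt\kappa\,Z\big(\sqrt\kappa\,\Phi(y)\big)},
\]
so $\partial_\kappa E<0$, because $\Phi\ge0$ and $Z,Z'>0$. The implicit function theorem shows that $a$ is $C^2$ and that $a'=-\partial_\kappa E/\partial_yE>0$.
\end{proof}

\subsection{The slope of the gain function}

For $\kappa>\kappa_c$, put $\xi(\kappa)=\sqrt\kappa\,\Phi(a(\kappa))$. By \eqref{eq:F}, the slope of $F$ at the homogeneous state is
\begin{equation}\label{eq:lambda}
\lambda(\kappa):=\partial_yF(a(\kappa),\kappa)=L^{-d}\,\Phi'(a)\,M'(\xi)\ge0 .
\end{equation}

\begin{lemma}\label{lm:slope}
Condition \eqref{eq:cond} is equivalent to $\lambda(\kappa^*)\mu_k=1$. Under the hypotheses of Main Theorem \ref{thm:main}, we have $\lambda'(\kappa^*)>0$.
\end{lemma}

\begin{proof}
The equation $\bar\rho_\infty^\kappa=F(a,\kappa)$ reads $L^d\sqrt\kappa\,\bar\rho_\infty^\kappa=M(\xi)$. By Lemma \ref{lm:M}, the large bracket in \eqref{eq:cond} is therefore $L^{-d}\big(1-M(\xi)(M(\xi)-\xi)\big)=L^{-d}M'(\xi)$ at $\xi=\xi(\kappa^*)$. The whole denominator is $L^{d/2}\lambda(\kappa^*)$, and the first claim follows from \eqref{eq:mu}.

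In particular, \eqref{eq:cond} forces $\Phi'(a)>0$ at $\kappa^*$, and so $\xi'\ge\sqrt{\kappa^*}\,\Phi'(a)\,a'>0$ there. Now
\begin{equation}\label{eq:speed}
L^d\lambda'=\Phi''(a)\,a'\,M'(\xi)+\Phi'(a)\,M''(\xi)\,\xi' .
\end{equation}
At $\kappa^*$, the first term is non-negative and the second is positive, by Lemmas \ref{lm:M} and \ref{lm:hom}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

Lemma \ref{lm:slope} is the transversality condition, and we could now conclude by quoting \cite{CR}. The direct argument is short, so we give it in full.

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
Write $\omega=\omega_{k^*}$ and $\lambda_*=\lambda(\kappa^*)$, and let $X$ be the orthogonal complement of $\omega$ in $L^2_S(\T^d)$. The operator $Ah=h-\lambda_*W\ast h$ multiplies $\omega_k$ by $1-\lambda_*\mu_k$. These numbers tend to $1$ and, by Lemma \ref{lm:slope}, vanish exactly for $k=k^*$. Hence $A\omega=0$, and $A$ is an isomorphism of $X$.

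\smallskip
\noindent\emph{i) Dividing by the amplitude.} Since $a(\kappa^*)>0$, the scalar function
\[
Q(v,\kappa)=\int_0^1\partial_yF\big(a(\kappa)+\theta v,\kappa\big)\diff\theta
\]
is $C^1$ near $(0,\kappa^*)$. It satisfies $Q(0,\kappa)=\lambda(\kappa)$ and $F(a(\kappa)+v,\kappa)=\bar\rho_\infty^\kappa+Q(v,\kappa)\,v$. In view of \eqref{eq:young}, for $(h,\kappa)$ near $(0,\kappa^*)$ in $L^2_S(\T^d)\times\R$ we thus have
\begin{equation}\label{eq:h}
\G(\bar\rho_\infty^\kappa+h,\kappa)=h-Q(W\ast h,\kappa)\,W\ast h .
\end{equation}
For $h=z(\omega+r)$ with $z\in\R$ and $r\in X$, the right-hand side equals $zK(z,r,\kappa)$, where
\begin{equation}\label{eq:K}
K(z,r,\kappa)=\omega+r-Q\big(z\,W\ast(\omega+r),\kappa\big)\,W\ast(\omega+r)\ \in L^2_S(\T^d).
\end{equation}
Near $(0,0,\kappa^*)$, the last term of \eqref{eq:K} is a $C^1$ map into $C(\T^d)$, by \eqref{eq:young} and the local uniform continuity of $\nabla Q$. In particular, $K$ is $C^1$.

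\smallskip
\noindent\emph{ii) Existence of the curve.} We have $K(0,r,\kappa)=\omega+r-\lambda(\kappa)\,W\ast(\omega+r)$. This vanishes at $(r,\kappa)=(0,\kappa^*)$, and its differential there is
\[
(\dot r,\dot\kappa)\longmapsto A\dot r-\dot\kappa\,\lambda'(\kappa^*)\,\mu_{k^*}\,\omega .
\]
Since $\lambda'(\kappa^*)\mu_{k^*}\ne0$, this is an isomorphism from $X\times\R$ onto $X\oplus\R\omega=L^2_S(\T^d)$. By the implicit function theorem, the zeros of $K$ in a neighbourhood $\mathcal N$ of $(0,0,\kappa^*)$ form a $C^1$ graph $(z,r(z),\kappa(z))$, $|z|<\delta$, with $r(0)=0$ and $\kappa(0)=\kappa^*$. Then
\[
\bar\rho_z:=\bar\rho_\infty^{\kappa(z)}+z\,\omega+z\,r(z)
\]
solves $\G(\bar\rho_z,\kappa(z))=0$. The function $\omega+r(z)$ equals the product subtracted in \eqref{eq:K}, so it is $C^1$ in $z$ with values in $C(\T^d)$. Hence $\norm{z\,r(z)}_\infty=O(z^2)$. Finally, $k^*\ne0$ because $\mu_{k^*}=1/\lambda_*>0>\mu_0$. So $\int_{\T^d}\omega=0$ and $\int_{\T^d}\bar\rho_z\,\omega=z$, which shows that $\bar\rho_z$ is non-constant for $z\ne0$. This proves (a).

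\smallskip
\noindent\emph{iii) There are no other zeros.} Let $(\bar\rho,\kappa)$ be a zero of $\G$ close to $(\bar\rho_\infty^{\kappa^*},\kappa^*)$, and suppose that $h=\bar\rho-\bar\rho_\infty^\kappa$ is not $0$. By Lemma \ref{lm:hom}, $h$ is small. Write $h=z\omega+h^\perp$ with $h^\perp\in X$. From \eqref{eq:h},
\[
Ah^\perp=Ah=\big(Q(W\ast h,\kappa)-\lambda_*\big)\,W\ast h .
\]
The factor in brackets tends to $0$ uniformly on $\T^d$ as $(h,\kappa)\to(0,\kappa^*)$. Since $A$ is invertible on $X$, it follows that
\[
\norm{h^\perp}_2\le\gamma\norm h_2\le\gamma\big(|z|+\norm{h^\perp}_2\big),
\]
where $\gamma\in(0,1)$ can be made as small as we wish by shrinking the neighbourhood. Thus $z\ne0$, and $r=h^\perp/z$ satisfies $\norm r_2\le\gamma/(1-\gamma)$. For a small enough neighbourhood, $(z,r,\kappa)$ is therefore a zero of $K$ in $\mathcal N$. Hence $(\bar\rho,\kappa)=(\bar\rho_z,\kappa(z))$, which proves (b).
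\end{proof}

\begin{remark}[The convexity hypothesis]
The sign of $(\Phi_0^{\kappa^*})''$ was used only to ensure that $\lambda'(\kappa^*)\ne0$. By \eqref{eq:speed}, the theorem remains true unless, at $\kappa^*$,
\[
\Phi''(a)=-\frac{\Phi'(a)\,M''(\xi)\,\xi'}{M'(\xi)\,a'} .
\]
The right-hand side is negative, and neither $a'$ nor $\xi'$ involves $\Phi''$. So only one value of $(\Phi_0^{\kappa^*})''$ has to be excluded. A sufficient lower bound on it is discussed in \cite[Remark 3.10]{CRS}.
\end{remark}

\section{Symmetric kernels and the four component model}\label{sec:ext}

Two further situations treated in \cite{CRS} require no new computation.

\subsection{Higher dimensional null spaces}

Suppose that $\kappa^*>\kappa_c$, that $(\Phi_0^{\kappa^*})''\ge0$, and that \eqref{eq:cond} holds for at least one $k$. Let $\Sigma$ be a group of isometries $x\mapsto Rx+b$ of $\T^d$ with $W\circ R=W$, and let $H\subset L^2(\T^d)$ be the space of $\Sigma$-invariant functions. Convolution with $W$ and pointwise operations preserve $\Sigma$-invariance. The convolution is compact and self-adjoint on $H$, so it has an orthonormal eigenbasis there, with eigenvalues accumulating only at $0$. If the null space of $A$ in $H$ is spanned by one unit vector $\omega$, then Section \ref{sec:proof} applies with $H$ and this basis in place of $L^2_S(\T^d)$ and $(\omega_k)$. It gives a locally unique branch of $\Sigma$-invariant patterns. In \cite[Theorem 3.13]{CRS}, such branches are obtained from the equivariant branching lemma.

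\subsection{The four component model}

The grid cell model of \cite{CHS} has four densities $\rho^1,\dots,\rho^4$. For a constant input $B$, each solves \eqref{eq:pde} with $W\ast\bar\rho$ replaced by $\frac14\sum_\beta W(\cdot-r^\beta)\ast\bar\rho^\beta$, where the $r^\beta$ are given shifts. All four receive the same input, so they coincide in a stationary state, as noted in \cite[Section 4]{CRS}. Their common mean is a zero of \eqref{eq:G} for the averaged kernel $\frac14\sum_\beta W(\cdot-r^\beta)$. If every coordinate reflection permutes the shifts, this kernel lies in $L^2_S(\T^d)$ and has integral $W_0$. Main Theorem \ref{thm:main} then applies to it as stated. By \eqref{eq:mu} evaluated at the points $r^\beta$, its Fourier modes are
\[
\tilde W(k)\cdot\frac14\sum_{\beta=1}^4\prod_{i=1}^d\cos\frac{2\pi k_ir_i^\beta}{L},
\]
and we recover the bifurcation condition of \cite[Section 4]{CRS}.

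\end{document}
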